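\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\supp}{Supp}

\title{Generalized Batch Codes with Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(s,t)$-batch code serves any $t$ requests for at most $s$ distinct information symbols from pairwise disjoint sets of code symbols. The cases $s=1$ and $s=t$ are private information retrieval (PIR) codes and batch codes. For systematic linear codes of dimension $n$, Kong and Elishco proved a lower bound of order $\sqrt{sn}$ on the redundancy and, for $s=O(t/\log n)$, an upper bound of order $t^{3/2}\sqrt n$.

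We close this gap when $t\geq 3$ is at most a small fixed power of $n$. Over every finite field and for all $s\leq t$, the minimum redundancy is $\Theta(\sqrt{sn})$, with absolute constants. In particular, it is $\Theta(\sqrt{tn})$ for batch codes. For PIR codes we also find the leading constant: the minimum redundancy is $(1+o(1))\sqrt{2n}$ whenever $3\leq t\leq n^{1/40-\eps}$. The constructions use nearly complete graphs that decompose into large induced matchings.
\end{abstract}

\section{Introduction}

Batch codes, introduced by Ishai et al.\ \cite{IKOS04}, balance the load in a distributed storage system. In the primitive setting, which is the one studied here, $n$ information symbols are encoded into $N$ code symbols, and each server holds one of them. A $t$-batch code lets $t$ users retrieve one information symbol each, in such a way that no server is contacted twice. A $t$-PIR code \cite{FVY15} has to do so only when all users want the same symbol.

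Kong and Elishco \cite{KE23} connected these notions through \emph{$(s,t)$-batch codes}, in which the $t$ requests involve at most $s$ distinct symbols. The basic problem is to determine the minimum redundancy $N-n$ of a systematic linear code with this property, denoted by $r(s,t)$. They also treated requests for linear combinations. The conjecture behind that part of their work is settled in recent preprints \cite{Z26,EZ26}, and we do not consider it.

The known lower bounds barely depend on how often a symbol is requested. Rao and Vardy \cite{RV16} and Wootters \cite{W16} showed that PIR codes with $t\geq3$ need redundancy about $\sqrt{2n}$, which is sharp for binary codes with $t=3,4$. Li and Wootters \cite{LW21batch} proved $r(t,t)=\Omega(\sqrt{tn})$, and Alrabiah and Guruswami \cite{AG21} gave a proof by polynomials. Extending the latter, Kong and Elishco obtained a bound on $r(s,t)$ of order $\sqrt{sn}$ in the range $3s\leq t\leq\sqrt n$.

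The known constructions, in contrast, all pay a power of $t$. For PIR codes, Fazeli et al.\ \cite{FVY15} achieved redundancy $O(t\sqrt n)$. Binary wedge-lifted codes \cite{HKLW21} lower the exponent of $t$ to $\log_2(2-2^{-d})$ at $t\approx n^{1/(2d)}$, and lifted multiplicity codes \cite{LW21} reach $O(t^{0.585}\sqrt n)$ over large alphabets. For batch codes, Vardy and Yaakobi \cite{VY16} obtained $O(\sqrt n\log n)$ for fixed $t$, and finite geometry gives $O(t^{3/2}\sqrt n\log n)$ for growing $t$ \cite{PV19,PPV20}. Kong and Elishco proved $r(s,t)=O(t^{3/2}\sqrt n)$ for $8s\ln n\leq t\leq n^{1/3}$, as well as $r(s,t)\leq O(s^{3/2}\ee^s\log n)\,r(1,t)$. Constructions for larger $t$ can be found in \cite{AY19,HPPVY21}.

We show that the lower bounds give the right answer as long as $t$ is at most a fixed power of $n$. There are two results, both valid over every finite field. The first determines the redundancy of PIR codes asymptotically: for every fixed $\eps>0$,
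\[
r(1,t)=(1+o(1))\sqrt{2n}\qquad\text{for }3\leq t\leq n^{1/40-\eps}.
\]
Thus, to first order, polynomially many disjoint recovering sets cost no more than three. The second covers every $s$: there is an absolute constant $\gamma>0$ such that, for large $n$,
\[
0.3\sqrt{sn}\leq r(s,t)\leq 12\sqrt{sn}\qquad\text{for }3\leq t\leq n^{\gamma},\ 1\leq s\leq t.
\]
In both statements the upper bound is the new part. In this range it improves the $O(t^{3/2}\sqrt n)$ bound of \cite{KE23} by a factor of order at least $t$ and removes the restriction on $s$. It also shows that batch codes need $\Theta(\sqrt t)$ times the redundancy of PIR codes. The results are asymptotic, and the value $\gamma=1/18000$ that we obtain is small and not optimized.

Both constructions start from cheap parity checks that overlap, and then cancel the overlaps. The main outside ingredient is the family of dense Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov \cite{AMS13}, which has also been applied to coded caching \cite{STD17}.

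Section \ref{sec:def} fixes notation and restates the problem in terms of the dual code. Section \ref{sec:lower} records the lower bounds that we match. Section \ref{sec:con} contains the two constructions, and Section \ref{sec:end} lists open questions. Two auxiliary lemmas are proved in the appendices.

\section{Definitions and Notations}\label{sec:def}

We write $[n]=\{1,\dots,n\}$. All codes are linear over an arbitrary finite field $\F$. The prime fields $\F_p,\F_q,\F_Q$ that appear later only index coordinates and are unrelated to $\F$. For a finite set $X$, we view vectors in $\F^X$ as functions on $X$ and multiply them pointwise. The support of $g$ is $\supp(g)$, the indicator of a set $A$ is $\one_A$, and $\one_x=\one_{\{x\}}$. A function of some of the coordinates of a product set is also regarded as a function on the whole product.

\begin{definition}[\cite{KE23}]
A systematic linear code $\cC\subseteq\F^N$ of dimension $n$ is an \textbf{$(s,t)$-batch code} if the following holds. Whenever $i_1,\dots,i_t\in[n]$ take at most $s$ distinct values, there are pairwise disjoint \textbf{recovering sets} $R_1,\dots,R_t\subseteq[N]$ such that $\mathbf c(i_j)$ is a fixed linear combination of the entries of $\mathbf c|_{R_j}$, for all $\mathbf c\in\cC$ and $j\in[t]$.
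\end{definition}

The least possible value of $N-n$ is denoted by $r(n;s,t)$, or by $r(s,t)$ when $n$ is understood. Asymptotic notation refers to $n\to\infty$ and is uniform in $s$, $t$ and $\F$. We will describe our codes by their parity checks.

\begin{definition}
A subspace $D\subseteq\F^X$ is \textbf{$(s,t)$-separating} if, whenever $x_1,\dots,x_t\in X$ take at most $s$ distinct values, there are $g_1,\dots,g_t\in D$ with
\begin{equation}\label{eq:sep}
g_j(x_j)=1\quad\text{for all }j,\qquad
\supp(g_j)\cap\supp(g_k)\subseteq\{x_j\}\cap\{x_k\}\quad\text{for all }j\neq k.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:dual}
If $D\subseteq\F^X$ is $(s,t)$-separating and $|X|\geq n+\dim D$, then $r(n;s,t)\leq\dim D$.
\end{lemma}

\begin{IEEEproof}
The code $D^\perp$ has dimension $n'\geq n$ and redundancy $\dim D$, and it is systematic once an information set is listed first. Given requests $x_1,\dots,x_t$, the sets $R_j=\supp(g_j)\setminus\{x_j\}$ are pairwise disjoint by (\ref{eq:sep}), and every codeword satisfies $\mathbf c(x_j)=-\sum_{x\in R_j}g_j(x)\mathbf c(x)$. Setting $n'-n$ information symbols to zero and deleting them gives an $(s,t)$-batch code of dimension $n$ with the same redundancy.
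\end{IEEEproof}

A set $M$ of pairwise disjoint edges of a graph is an \textbf{induced matching} if no edge outside $M$ joins two vertices covered by $M$. We orient the edges of every graph arbitrarily, and write $e^-$ and $e^+$ for the tail and the head of $e$.

For a prime $q\geq t$ and $j\in[t]$, a \textbf{$j$-line} in the plane $P=\F_q^2$ is one of the $q$ sets $\{(\xi_0,\xi_1):\xi_0+j\xi_1=c\}$, $c\in\F_q$. Every point lies on one $j$-line. For $j\neq k$, a $j$-line and a $k$-line have exactly one common point.

\section{Lower bounds on the redundancy}\label{sec:lower}

The following result is known. It is \cite[Proposition III.1]{KE23} combined with the case $v=2$ of \cite[Theorem III.2]{KE23}. That case is due to Alrabiah and Guruswami \cite{AG21}, and for $u=1$ it goes back to \cite{RV16,W16}.

\begin{theorem}[\cite{AG21,KE23}]\label{thm:lower}
Let $1\leq u\leq s\leq t$ and $3u\leq t\leq n$. Then $r=r(n;s,t)$ satisfies
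\[
\binom{r+2u-1}{2u}\geq\binom nu .
\]
\end{theorem}

The statement in \cite{KE23} assumes that the field is large. This is no restriction, because the generator matrix of an $(s,t)$-batch code generates an $(s,t)$-batch code with the same parameters over every extension field.

\begin{corollary}\label{cor:lower}
For $3\leq t\leq n$ and $1\leq s\leq t$,
\[
r(1,t)\geq\sqrt{2n}-\tfrac12\qquad\text{and}\qquad r(s,t)\geq0.32\sqrt{sn}-2s .
\]
\end{corollary}

\begin{IEEEproof}
With $u=1$ we get $(r+\frac12)^2>r(r+1)\geq 2n$. For the second bound take $u=\min\{s,\lfloor t/3\rfloor\}\geq s/5$. Theorem \ref{thm:lower} gives $\big(\ee(r+2u)/(2u)\big)^{2u}\geq(n/u)^u$, so $r\geq\frac2\ee\sqrt{un}-2u$. Finally, $2/(\ee\sqrt5)>0.32$.
\end{IEEEproof}

\section{Constructions of $(s,t)$-batch codes}\label{sec:con}

We begin with $s=1$, where the method is simplest and gives the exact leading constant. The second construction adds what is needed to keep different requested symbols apart.

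\subsection{A construction of PIR codes from induced matchings}

\begin{theorem}\label{thm:pir}
Fix $0<\eps<1/20$. For $t\leq n^{1/20-\eps}$,
\begin{equation}\label{eq:pir}
r(1,t)\leq(1+o(1))\sqrt{2n}+O\big(t\,n^{19/40+\eps/2}\big).
\end{equation}
Consequently, $r(1,t)=(1+o(1))\sqrt{2n}$ for $3\leq t\leq n^{1/40-\eps}$.
\end{theorem}

We first explain the idea. The classical $3$-PIR code of redundancy about $\sqrt{2n}$ places the symbols on the edges of a complete graph, with one parity check for the star at each vertex \cite{FVY15,RV16}. We keep these stars, and everything we add to them has dimension $o(\sqrt n)$ when $t\leq n^{1/40-\eps}$. That budget suffices for $t$ checks through each symbol which may overlap in pairs, though never in triples. If two of them overlap at an edge, we add the star at its tail to one check and subtract the star at its head from the other. A cheap local correction then removes the overlap. The danger is that stars used for different overlaps share an edge. We prevent this by passing to a nearly complete graph in which all the overlaps lie in one induced matching.

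Three lemmas are needed. The first is the theorem of Alon, Moitra and Sudakov, in a form convenient for us. Their proof is recalled in Appendix \ref{app:ams}.

\begin{lemma}[\cite{AMS13}]\label{lem:ams}
For every $0<\eta<1$ there is an integer $m\geq2$ with the following property. If $\nu$ is a power of $m$ and $\mu\leq\nu^{1-\eta}$ is a positive integer, then there is a graph with $\nu$ vertices and $(1-o(1))\nu^2/2$ edges whose edge set is partitioned into induced matchings of size exactly $\mu$. Here $o(1)\to0$ as $\nu\to\infty$, uniformly in $\mu$.
\end{lemma}

The second lemma supplies the checks that overlap only in pairs.

\begin{lemma}\label{lem:part}
Let $Q\geq t$ be a prime, and let a set $Y$ be partitioned into at least $t^2$ \emph{cells} of size $Q^3$. There are partitions $\cF_1,\dots,\cF_t$ of $Y$, each with at most $2\sqrt{|Y|/Q}$ parts, such that for every $i\in Y$ the parts $F_j\in\cF_j$ containing $i$ satisfy the following.
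\begin{enumerate}
\item For $j\neq k$, the set $F_j\cap F_k$ lies in the cell of $i$.
\item For distinct $j,k,l$, we have $F_j\cap F_k\cap F_l=\{i\}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose a prime $p$ with $\sqrt{|Y|/Q^3}\leq p\leq2\sqrt{|Y|/Q^3}$, so that $p\geq t$. Label the cells by distinct polynomials of degree at most $1$ over $\F_p$. Label the points of each cell by the $Q^3$ polynomials of degree at most $2$ over $\F_Q$. Every point now carries two polynomials, and $\cF_j$ groups the points by the values of both at $j$. There are at most $pQ\leq2\sqrt{|Y|/Q}$ parts. Two values determine the first polynomial, and three values determine the second.
\end{IEEEproof}

The third lemma is the local correction. It was suggested by Whitney's trick for cancelling two intersection points of opposite signs \cite{Wh44}.

\begin{lemma}\label{lem:cancel}
If $u,v,u',v'$ are $\{0,1\}$-valued functions on a set, then $uv+uu'-u$ and $u'v'-vv'$ have disjoint supports.
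\end{lemma}

\begin{IEEEproof}
Their product is $uv'(v+u'-1)(u'-v)$, and $(v+u'-1)(u'-v)=(u'^2-u')-(v^2-v)=0$.
\end{IEEEproof}

\medskip
\textbf{Construction I:} Let $q,Q\geq t$ be primes and let $P=\F_q^2$. Let $G=(V,Y)$ be a graph with $\nu$ vertices whose edge set $Y$ is partitioned into at least $t^2$ induced matchings of size $Q^3$. Apply Lemma \ref{lem:part} with these matchings as cells. The coordinate set is $X=Y\times P\times P$. Its points are written $(y,z,z')$, and $\{y\}\times P\times P$ is the \emph{fiber} over $y$. Let $D\subseteq\F^X$ be spanned by the following functions.
\begin{itemize}
\item[(D1)] For $w\in V$ and $\zeta\in P$, the \emph{star} $\sigma_{w,\zeta}$, which is the indicator of
\[
\{(y,z,z'):\ (y^-,z)=(w,\zeta)\ \text{ or }\ (y^+,z')=(w,\zeta)\}.
\]
\item[(D2)] For $j\in[t]$, $F\in\cF_j$ and $j$-lines $L,L'$, the indicator of $F\times L\times L'$.
\item[(D3)] For $j\in[t]$, $y\in Y$ and a $j$-line $L$, the indicators of $\{y\}\times L\times P$ and $\{y\}\times P\times L$.
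\end{itemize}
Counting the generators gives
\begin{equation}\label{eq:dimI}
\dim D\leq\nu q^2+2tq^2\sqrt{|Y|/Q}+2tq|Y| .
\end{equation}

\begin{proposition}\label{prop:I}
The space $D$ of Construction I is $(1,t)$-separating.
\end{proposition}

\begin{IEEEproof}
Let $x=(i,a,a')$ be the requested point, and let $M$ be the matching that contains $i$. For $j\in[t]$, let $F_j\in\cF_j$ be the part containing $i$. Let $u_j=u_j(z)$ and $v_j=v_j(z')$ be the indicators of the $j$-lines through $a$ and $a'$, respectively. Then
\begin{equation}\label{eq:uu}
u_ju_k=\one_a(z)\quad\text{and}\quad v_jv_k=\one_{a'}(z')\qquad\text{for }j\neq k .
\end{equation}
For $j<k$ put $K_{j,k}=(F_j\cap F_k)\setminus\{i\}$, and let $K$ be the union of these sets. By Lemma \ref{lem:part}, $K\subseteq M\setminus\{i\}$, and an edge of $K_{j,k}$ lies in no $F_l$ with $l\neq j,k$. In particular, the sets $K_{j,k}$ are pairwise disjoint. Define
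\begin{equation}\label{eq:gI}
g_j=\one_{F_j}(y)\,u_jv_j+\sum_{k>j}\ \sum_{e\in K_{j,k}}\sigma_{e^-,a}-\sum_{k<j}\ \sum_{e\in K_{k,j}}\sigma_{e^+,a'}\ \in D .
\end{equation}
Since $K$ is a matching, each vertex covered by $K$ contributes exactly one star to the whole list $g_1,\dots,g_t$. A star at $w$ vanishes on the fiber over $y$ unless $w$ is an endpoint of $y$.

Each function in (D3) is supported on one fiber. We may therefore use (D3) to correct the $g_j$ on each fiber separately. There are three cases.

\emph{Case 1: $y=i$.} The edge $i$ shares no vertex with $K$, so $g_j=u_jv_j$ on this fiber. Hence $g_j(x)=1$, and by (\ref{eq:uu}) any two supports meet here only at $x$. We make no correction.

\emph{Case 2: $y\in K_{j,k}$.} Only $g_j$ and $g_k$ can be nonzero on this fiber. By (\ref{eq:uu}), their restrictions are
\[
u_jv_j+u_ju_k\qquad\text{and}\qquad u_kv_k-v_jv_k .
\]
Using (D3), subtract $u_j$ from $g_j$ on this fiber. By Lemma \ref{lem:cancel} with $(u,v,u',v')=(u_j,v_j,u_k,v_k)$, the two supports become disjoint.

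\emph{Case 3: $y\notin K\cup\{i\}$.} Then $y$ lies in at most one set $F_l$. Also, at most one endpoint of $y$ is covered by $K$. Otherwise $y$ would belong to the induced matching $M$ and share a vertex with an edge of $K\subseteq M$, which would give $y\in K$.

Consequently, among all the terms of $g_1,\dots,g_t$ in (\ref{eq:gI}), at most two are nonzero on this fiber: a term $u_lv_l$ of some $g_l$, and a star belonging to some $g_j$. A correction is needed only if both occur, $j\neq l$, and they overlap. The star term restricts to $\theta\one_\zeta(z)$ or $\theta\one_\zeta(z')$, with $\theta=\pm1$ and $\zeta\in\{a,a'\}$. In the first case, the overlap means that $u_l(\zeta)=1$. Let $L$ be the $j$-line through $\zeta$, and subtract $\theta\one_L(z)$ from $g_j$ on this fiber. Now $g_j$ is supported here on $(L\setminus\{\zeta\})\times P$. The function $u_l$ vanishes on this set, because $L$ meets the $l$-line through $\zeta$ only at $\zeta$. The second case is the same with $v_l$ in place of $u_l$.

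The corrected functions lie in $D$ and satisfy (\ref{eq:sep}).
\end{IEEEproof}

It remains to choose the parameters so that the stars dominate (\ref{eq:dimI}).

\begin{IEEEproof}[Proof of Theorem \ref{thm:pir}]
Let $m$ be given by Lemma \ref{lem:ams} for $\eta=10\eps$. Choose a power $\nu$ of $m$ and a prime $Q$ with
\[
n^{3/20}\leq\nu<m\,n^{3/20},\qquad n^{1/20-\eps}\leq Q\leq2n^{1/20-\eps}.
\]
Then $Q\geq t$, and $Q^3\leq n^{3/20-3\eps/2}\leq\nu^{1-\eta}$ for large $n$. Lemma \ref{lem:ams} with $\mu=Q^3$ gives a graph with $|Y|=(1-o(1))\nu^2/2=\Theta(n^{3/10})$ edges. It has $\Omega(n^{3/20})$ matchings, which is more than $t^2$ for large $n$.

Let $q$ be the least prime with $|Y|q^4\geq n+n^{3/4}$. By the prime number theorem, $|X|=|Y|q^4=(1+o(1))n$. Thus $q=\Theta(n^{7/40})$, and $q\geq t$ for large $n$. The three terms of (\ref{eq:dimI}) are, in order,
\[
(1+o(1))\sqrt{2n},\qquad O\big(t\sqrt{n/Q}\big)=O\big(t\,n^{19/40+\eps/2}\big),\qquad O\big(t\,n^{19/40}\big).
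\]
In particular $\dim D\leq n^{3/4}$ for large $n$, so Lemma \ref{lem:dual} and Proposition \ref{prop:I} give (\ref{eq:pir}). For $t\leq n^{1/40-\eps}$ the last term of (\ref{eq:pir}) is $o(\sqrt n)$, and Corollary \ref{cor:lower} provides the matching lower bound.
\end{IEEEproof}

\begin{remark}
Proposition \ref{prop:I} applies to every coordinate, so the codes have the $t$-disjoint repair group property of \cite{LW21}. Hastings et al.\ \cite{HKLW21} asked whether, for every $\alpha\in(0,1/2)$, binary codes of length $N$ with this property for $t=N^\alpha$ can have redundancy $O(t^{1-\delta}\sqrt N)$ for some $\delta>0$. Construction I gives a positive answer for $\alpha<1/20$, and for $\alpha<1/40$ the factor depending on $t$ disappears altogether.
\end{remark}

\subsection{A construction for general $s$}

\begin{theorem}\label{thm:batch}
Let $\gamma=1/18000$. For all sufficiently large $n$ and all $1\leq s\leq t\leq n^{\gamma}$,
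\[
r(s,t)\leq12\sqrt{sn}.
\]
If moreover $t\geq3$, then $0.3\sqrt{sn}\leq r(s,t)\leq12\sqrt{sn}$.
\end{theorem}

With $s$ distinct requests, the overlaps lie in up to $s$ matchings, whose union need not be induced. We therefore take many copies of the graph, sort them into buckets, and combine the stars with a Reed--Solomon code. At the cost of a factor $O(\sqrt s)$, this separates requests that lie in different buckets. To deal with requests in the same bucket we use four different bucketings. Each has its own way of splitting six auxiliary coordinates into two triples, and this keeps the four from interfering.

We need some notation. Let $Q\geq t$ be a prime. Let $G=(V,E)$ be a graph with $\nu$ vertices whose nonempty edge set is partitioned into induced matchings of size $Q^3$. Put
\[
h=100|E|,\qquad Y=[sh]\times[h]\times E .
\]
A \emph{bucket} is a set $\{\omega\}\times[h]\times E$. A \emph{cell} is a set $\{\omega\}\times\{\lambda\}\times M$, where $M$ is one of the matchings. Note that $h\geq 100t^3$, so $h\geq s$ and there are at least $t^2$ cells. The next lemma provides the replacement for the stars.

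\begin{lemma}\label{lem:diag}
There are subspaces $\cA,\cA'\subseteq\F^Y$, each of dimension at most $sh\nu$, with the following property. Suppose that $K\subseteq Y$ is covered by at most $s$ cells lying in distinct buckets. Then there are $\alpha_y\in\cA$ and $\alpha'_y\in\cA'$, for $y\in K$, such that
\begin{equation}\label{eq:diag}
\alpha_y(y)=\alpha'_y(y)=1,\qquad\alpha_y\alpha'_y=\one_y,\qquad\alpha_y\alpha'_{\tilde y}=0\quad\text{for distinct }y,\tilde y\in K .
\end{equation}
In particular, $\alpha_y$ and $\alpha'_y$ vanish on $K\setminus\{y\}$.
\end{lemma}

\begin{IEEEproof}
Let $\mathbb K$ be the extension of $\F$ of degree $h$, identified with $\F^h$. As $|\mathbb K|\geq2^h\geq h^2\geq sh$, we can pick distinct $\xi_1,\dots,\xi_{sh}\in\mathbb K$. A polynomial of degree less than $s$ over $\mathbb K$ defines a function on $[sh]\times[h]$, which sends $(\omega,\lambda)$ to the $\lambda$-th coordinate of the value at $\xi_\omega$. These functions form an $\F$-space $\cR$ of dimension at most $sh$. By interpolation, the values of a member of $\cR$ on $\Omega\times[h]$ can be prescribed freely whenever $|\Omega|\leq s$.

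Let $\cA$ be spanned by the functions $\psi(\omega,\lambda)\one_w(e^-)$ with $\psi\in\cR$ and $w\in V$. Let $\cA'$ be spanned by the functions $\one_{\omega_0}(\omega)\one_w(e^+)$ with $\omega_0\in[sh]$ and $w\in V$. Both dimensions are at most $sh\nu$.

Let $\Omega$ index the buckets that meet $K$. For $y=(\omega_0,\lambda_0,e_0)\in K$, choose $\psi\in\cR$ that agrees with $\one_{(\omega_0,\lambda_0)}$ on $\Omega\times[h]$, and set
\[
\alpha_y=\psi(\omega,\lambda)\one_{e_0^-}(e^-),\qquad
\alpha'_y=\one_{\omega_0}(\omega)\one_{e_0^+}(e^+).
\]
Both equal $1$ at $y$. Let $\tilde y=(\omega_1,\lambda_1,e_1)\in K$. If $\omega_1\neq\omega_0$, then $\alpha_y\alpha'_{\tilde y}=0$ by the choice of $\psi$. If $\omega_1=\omega_0$, then $y$ and $\tilde y$ lie in the same cell, so $\lambda_1=\lambda_0$ and $e_0,e_1$ lie in one induced matching. In this case $\alpha_y\alpha'_{\tilde y}$ is the indicator of the points $(\omega_0,\lambda_0,e)$ with $e^-=e_0^-$ and $e^+=e_1^+$. Such an edge exists only if $e_0=e_1$, and then $e=e_0$. This proves (\ref{eq:diag}). The last assertion follows by evaluating $\alpha_y\alpha'_{\tilde y}$ and $\alpha_{\tilde y}\alpha'_y$ at $\tilde y$.
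\end{IEEEproof}

For permutations $\phi_1,\dots,\phi_4$ of $Y$, we call the preimages under $\phi_b$ of buckets and cells \emph{$b$-buckets} and \emph{$b$-cells}. We put $\cA_b=\{f\circ\phi_b:f\in\cA\}$ and define $\cA'_b$ likewise, so that Lemma \ref{lem:diag} holds for $\cA_b,\cA'_b$ with $b$-cells and $b$-buckets. The following is a standard expansion argument, of the kind used for batch codes in \cite{IKOS04}. It is proved in Appendix \ref{app:hall}.

\begin{lemma}\label{lem:hall}
The permutations $\phi_1,\dots,\phi_4$ can be chosen so that every $I\subseteq Y$ with $|I|\leq s$ splits into disjoint sets $I_1,\dots,I_4$, where the elements of $I_b$ lie in distinct $b$-buckets.
\end{lemma}

We also use the familiar perfect hash family given by polynomial evaluation.

\begin{lemma}\label{lem:hash}
Let $p$ be a prime and $Z$ a set with $|Z|\leq p^d$, where $dt^2<p$. There is a family $\cH(Z)$ of at most $p^2$ subsets of $Z$ such that for all $z_1,\dots,z_t\in Z$ there are $H_1,\dots,H_t\in\cH(Z)$ with $z_j\in H_j$, and with $H_j\cap H_k=\emptyset$ whenever $z_j\neq z_k$.
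\end{lemma}

\begin{IEEEproof}
Regard the elements of $Z$ as distinct polynomials of degree less than $d$ over $\F_p$, and take the sets $\{z:z(\xi)=c\}$ for $\xi,c\in\F_p$. The nonzero differences $z_j-z_k$ have fewer than $dt^2<p$ roots in total. Choose $\xi$ that is not one of these roots, and let $H_j=\{z:z(\xi)=z_j(\xi)\}$.
\end{IEEEproof}

\medskip
\textbf{Construction II:} Let $Y$ be as above, with permutations as in Lemma \ref{lem:hall}. Let $q\geq t$ be a prime and $P=\F_q^2$. Let $p$ be a prime for which Lemma \ref{lem:hash} applies to both $Y$ and $P$. For $b\in[4]$, let $\cF_{b,1},\dots,\cF_{b,t}$ be the partitions given by Lemma \ref{lem:part} for the $b$-cells. Define
\begin{align*}
\cF&=\{F\cap H:\ F\in\cF_{b,j},\ b\in[4],\ j\in[t],\ H\in\cH(Y)\},\\
\cU&=\{L\cap H:\ L\text{ a $j$-line},\ j\in[t],\ H\in\cH(P)\},
\end{align*}
so that $|\cF|\leq8tp^2\sqrt{|Y|/Q}$ and $|\cU|\leq tp^2q$. For $b\in[4]$ put $S_b=\{1,2,b+2\}$ and $T_b=[6]\setminus S_b$. Among these eight triples, the only disjoint pairs are the pairs $S_b,T_b$.

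The coordinate set is $X=Y\times P^6$. Its points are written $(y,\mathbf z)$ with $\mathbf z=(z_1,\dots,z_6)$, and the fiber over $y$ is $\{y\}\times P^6$. Let $D\subseteq\F^X$ be spanned by the following functions.
\begin{itemize}
\item[(E1)] $f(y)\chi(\mathbf z|_{S_b})$ and $f'(y)\chi(\mathbf z|_{T_b})$, for $b\in[4]$, $f\in\cA_b$, $f'\in\cA'_b$ and any $\chi:P^3\to\F$.
\item[(E2)] The indicator of $F\times U_1\times\dots\times U_6$, for $F\in\cF$ and $U_1,\dots,U_6\in\cU$.
\item[(E3)] $\one_{y_0}(y)\one_U(z_l)\chi(z_{l'},z_{l''})$, for $y_0\in Y$, $U\in\cU$, distinct $l,l',l''\in[6]$ and any $\chi:P^2\to\F$.
\end{itemize}
There are $60$ choices of $l$ and $\{l',l''\}$ in (E3), so
\begin{equation}\label{eq:dimII}
\dim D\leq8sh\nu q^6+8t^7p^{14}q^6\sqrt{|Y|/Q}+60tp^2q^5|Y| .
\end{equation}

\begin{proposition}\label{prop:II}
The space $D$ of Construction II is $(s,t)$-separating.
\end{proposition}

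\begin{IEEEproof}
Let $x_j=(i_j,\mathbf a_j)$, $j\in[t]$, take at most $s$ distinct values, and write $\mathbf a_j=(a_{j,1},\dots,a_{j,6})$. Split $I=\{i_1,\dots,i_t\}$ as in Lemma \ref{lem:hall}, and define $b(j)$ by $i_j\in I_{b(j)}$.

\emph{Step 1: locating the overlaps.} Apply Lemma \ref{lem:hash} to $i_1,\dots,i_t$, and let $F_j\in\cF$ be the intersection of $H_j$ with the part of $\cF_{b(j),j}$ containing $i_j$. For each $l\in[6]$, apply the same lemma to $a_{1,l},\dots,a_{t,l}$, and let $U_{j,l}\in\cU$ be the intersection of the $j$-th resulting set with the $j$-line through $a_{j,l}$. Then $i_j\in F_j$ and $a_{j,l}\in U_{j,l}$, and for $j\neq k$,
\begin{equation}\label{eq:FU}
U_{j,l}\cap U_{k,l}=\{a_{j,l}\}\cap\{a_{k,l}\},\qquad F_j\cap F_k=\emptyset\ \text{ unless } i_j=i_k .
\end{equation}
For $j<k$, put $K_{j,k}=(F_j\cap F_k)\setminus\{i_j\}$ if $x_j=x_k$, and $K_{j,k}=\emptyset$ otherwise.

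A point $y\in K_{j,k}$ lies in no $F_{j'}$ with $j'\neq j,k$. Otherwise (\ref{eq:FU}) would give $i_{j'}=i_j=i_k$, hence $b(j')=b(j)=b(k)$, and part 2 of Lemma \ref{lem:part} would give $y=i_j$. It follows that the sets $K_{j,k}$ are pairwise disjoint and do not meet $I$.

By part 1 of Lemma \ref{lem:part}, $K_{j,k}$ lies in the $b(j)$-cell of $i_j$. So for each $b$, the union of the sets $K_{j,k}$ with $b(j)=b$ is covered by the $b$-cells of the elements of $I_b$, and these lie in distinct $b$-buckets. Lemma \ref{lem:diag} gives $\alpha_y\in\cA_b$ and $\alpha'_y\in\cA'_b$ for the points $y$ of this union. Set
\[
f_j=\sum_{k>j}\ \sum_{y\in K_{j,k}}\alpha_y\in\cA_{b(j)},\qquad
f'_j=\sum_{k<j}\ \sum_{y\in K_{k,j}}\alpha'_y\in\cA'_{b(j)} .
\]
By (\ref{eq:diag}),
\begin{equation}\label{eq:ff}
f_jf'_k=\one_{K_{j,k}}\quad\text{and}\quad f'_jf_k=0\qquad\text{whenever }j<k\text{ and }b(j)=b(k).
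\end{equation}

\emph{Step 2: the checks.} For $S\subseteq[6]$ define
\[
u_j^S=\prod_{l\in S}\one_{U_{j,l}}(z_l),\qquad
\rho_j^S=\prod_{l\in S}\big(\one_{a_{j,l}}(z_l)-\one_{U_{j,l}}(z_l)\big).
\]
The $l$-th factor of $\rho_j^S$ is supported on $U_{j,l}\setminus\{a_{j,l}\}$, which by (\ref{eq:FU}) is disjoint from $U_{k,l}$ for $k\neq j$. Hence
\begin{equation}\label{eq:push}
\rho_j^S\,u_k^{S'}=\rho_j^S\,\rho_k^{S'}=0\qquad\text{whenever }j\neq k\text{ and }S\cap S'\neq\emptyset .
\end{equation}
Now let
\[
g_j=\one_{F_j}(y)\,u_j^{[6]}+f_j(y)\,\rho_j^{S_{b(j)}}-f'_j(y)\,\rho_j^{T_{b(j)}} .
\]
By (E1) and (E2), $g_j\in D$. The last two terms vanish at $\mathbf z=\mathbf a_j$, so $g_j(x_j)=1$.

Fix $j<k$ and expand $g_jg_k$ into nine products. By (\ref{eq:FU}), the product of the two first terms is zero if $x_j\neq x_k$, and is the indicator of $(K_{j,k}\cup\{i_j\})\times\{\mathbf a_j\}$ if $x_j=x_k$. By (\ref{eq:push}), each of the other products is zero unless it involves two disjoint triples. That requires $b(j)=b(k)$, and then the product has a factor $f_jf'_k$ or $f'_jf_k$. Using (\ref{eq:ff}), we conclude that
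\begin{equation}\label{eq:almost}
\supp(g_j)\cap\supp(g_k)\subseteq\big(\{x_j\}\cap\{x_k\}\big)\cup\big(K_{j,k}\times P^6\big).
\end{equation}

\emph{Step 3: cancelling the overlaps.} Fix $y\in K_{j,k}$. By (\ref{eq:almost}), $g_j$ and $g_k$ are the only two checks that can overlap on the fiber over $y$. Write $b=b(j)=b(k)$ and
\[
u=u_j^{S_b},\qquad v=u_j^{T_b},\qquad u'=u_k^{S_b},\qquad v'=u_k^{T_b}.
\]
By Lemma \ref{lem:diag}, $f_j(y)=f'_k(y)=1$ and $f'_j(y)=f_k(y)=0$. So $g_j$ and $g_k$ restrict on this fiber to
\[
uv+\rho_j^{S_b}\qquad\text{and}\qquad u'v'-\rho_k^{T_b}.
\]
Since $\mathbf a_j=\mathbf a_k$, equation (\ref{eq:FU}) gives $uu'=\prod_{l\in S_b}\one_{a_{j,l}}(z_l)$. This is one term in the expansion of $\rho_j^{S_b}$. Every other term is a factor $\one_{U_{j,l}}(z_l)$ times a function of two further coordinates, so on this fiber it is of type (E3). In the same way, $\rho_k^{T_b}$ differs from $vv'$ by functions of type (E3), and $u$ is itself of type (E3). Thus, staying in $D$ and changing no other fiber, we can replace the two restrictions by
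\begin{equation}\label{eq:new}
uv+uu'-u\qquad\text{and}\qquad u'v'-vv' .
\end{equation}
These have disjoint supports by Lemma \ref{lem:cancel}.

We must check that this creates no overlap with a third check $g_{j'}$. Recall that $y\notin F_{j'}$. If $b(j')=b$, then $f_{j'}(y)=f'_{j'}(y)=0$ by Lemma \ref{lem:diag}, so $g_{j'}$ vanishes on the fiber. If $b(j')=b'\neq b$, then $g_{j'}$ restricts to a linear combination of $\rho_{j'}^{S_{b'}}$ and $\rho_{j'}^{T_{b'}}$. Each of $S_{b'},T_{b'}$ meets each of $S_b,T_b$, so (\ref{eq:push}) gives $g_{j'}u=g_{j'}v'=0$ on the fiber. The first function in (\ref{eq:new}) is a multiple of $u$ and the second is a multiple of $v'$, so neither overlaps $g_{j'}$.

Make this replacement over every point of every $K_{j,k}$. The fibers over $I$ are unchanged, so $g_j(x_j)=1$ still holds, and the resulting functions satisfy (\ref{eq:sep}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:batch}]
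Let $m$ be given by Lemma \ref{lem:ams} for $\eta=1/4$. Choose primes $p,Q$ and a power $\nu$ of $m$ with
\[
n^{1/6000}\leq p\leq2n^{1/6000},\qquad p^{34}\leq Q\leq2p^{34},\qquad Q^4\leq\nu<mQ^4 .
\]
Then $s\leq t\leq p^{1/3}$ and $Q^3\leq\nu^{3/4}$. Lemma \ref{lem:ams} with $\mu=Q^3$ gives the graph $G$, with $|E|=(1-o(1))\nu^2/2$. Since $\nu=\Theta(p^{136})$,
\[
|Y|=sh^2|E|=O(s\nu^6)=O(p^{817}).
\]
Let $q$ be the least prime with $|Y|q^{12}\geq n+n^{3/4}$. As $n=\Theta(p^{6000})$, we have $q=\Omega(p^{431})$, and the prime number theorem gives $|X|=|Y|q^{12}=(1+o(1))n$. For large $n$ we have $q\geq t$, $\max\{|Y|,|P|\}\leq n\leq p^{6000}$ and $6000t^2<p$. So Lemma \ref{lem:hash} applies with $d=6000$, and Construction II is defined.

The three terms of (\ref{eq:dimII}) satisfy
\begin{align*}
8sh\nu q^6&=(8+o(1))\sqrt{2s|Y|q^{12}}=(8\sqrt2+o(1))\sqrt{sn},\\
8t^7p^{14}q^6\sqrt{|Y|/Q}&=O\big(p^{7/3+14-17}\sqrt n\big)=o(\sqrt n),\\
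60tp^2q^5|Y|&=O\big(p^3q^{-1}\sqrt{|Y|}\,\sqrt n\big)=O\big(p^{3-431+409}\sqrt n\big)=o(\sqrt n).
\end{align*}
Since $8\sqrt2<12$, we get $\dim D\leq12\sqrt{sn}\leq n^{3/4}$ for large $n$. Lemma \ref{lem:dual} and Proposition \ref{prop:II} give the upper bound. The lower bound follows from Corollary \ref{cor:lower}, because $s=o(\sqrt{sn})$.
\end{IEEEproof}

\begin{corollary}
For large $n$, $3\leq t\leq n^\gamma$ and $1\leq s\leq t$,
\[
r(t,t)=\Theta(\sqrt{tn})\qquad\text{and}\qquad r(s,t)=\Theta(\sqrt s)\cdot r(1,t).
\]
\end{corollary}

\begin{remark}
Kong and Elishco \cite[Section VI]{KE23} asked whether their lower bound can be improved. For $t\leq n^\gamma$ it cannot be improved by more than a constant factor, and for $s=1$ its leading constant is exact. They also asked for explicit $(s,t)$-batch codes with $s=o(t)$ whose redundancy is essentially smaller than that of $t$-batch codes. In our range, the codes above beat every systematic linear $t$-batch code by a factor of order $\sqrt{t/s}$. Construction I is explicit, and Construction II is explicit apart from the four permutations of Lemma \ref{lem:hall}.
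\end{remark}

\section{Conclusion and further research}\label{sec:end}

For $t\geq3$ up to a fixed power of $n$, the minimum redundancy of an $(s,t)$-batch code is $\Theta(\sqrt{sn})$, and that of a $t$-PIR code is $(1+o(1))\sqrt{2n}$. In this range the order of the redundancy depends on the number of distinct requested symbols and not on their multiplicities. The following questions remain open.

\begin{enumerate}
\item How large can $t$ be? A $t$-PIR code has minimum distance at least $t$, so $r(1,t)=O(\sqrt n)$ forces $t=O(\sqrt n)$. Theorem \ref{thm:pir} reaches only $n^{1/40-\eps}$, and the range of Theorem \ref{thm:batch} is much smaller.
\item For fixed $s\geq2$ and $t\geq3s$, does $r(s,t)/\sqrt n$ converge, and is the limit independent of $t$, as it is for $s=1$?
\item Our constructions improve on earlier ones only for very large $n$. Can overlaps be cancelled profitably at moderate lengths?
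\end{enumerate}

\appendices

\section{Proof of Lemma \ref{lem:ams}}\label{app:ams}

The argument is that of Alon, Moitra and Sudakov \cite{AMS13}.

\begin{IEEEproof}
Choose $m$ with $m^\eta>10$, let $\nu=m^d$, and take $[m]^d$ as the vertex set. Let $\Delta$ be the mean of $\|x-y\|^2$ for independent uniform $x,y\in[m]^d$. Join distinct $x$ and $y$ when $\big|\|x-y\|^2-\Delta\big|\leq d/3$. The quantity $\|x-y\|^2$ is a sum of $d$ independent terms in $[0,m^2]$. By Hoeffding's inequality, the condition fails with probability at most $2\exp(-2d/(9m^4))$. So there are $(1-o(1))\nu^2/2$ edges.

Group the edges $\{x,y\}$ by the sum $x+y$, which takes at most $(2m)^d$ values. Distinct edges $\{x,y\}$ and $\{x',y'\}$ of one group are disjoint. Say that they \emph{conflict} if an endpoint of one is adjacent to an endpoint of the other. If $x$ is adjacent to $x'$, the parallelogram law gives
\[
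\|x-y'\|^2=\tfrac12\|x-y\|^2+\tfrac12\|x'-y'\|^2-\|x-x'\|^2\leq2d/3 .
\]
The number of $w\in\mathbb Z^d$ with $\|w\|^2\leq d$ is at most
\[
\sum_{w\in\mathbb Z^d}\ee^{d-\|w\|^2}=\Big(\ee\sum_{k\in\mathbb Z}\ee^{-k^2}\Big)^d<5^d .
\]
Within a group, an edge is determined by either of its endpoints. Hence each edge conflicts with at most $2\cdot5^d$ others, and greedy coloring splits each group into at most $3\cdot5^d$ induced matchings. There are at most $3(10m)^d$ matchings in total.

Cut each matching into pieces of size $\mu$ and delete the fewer than $\mu$ edges left over. The pieces are induced matchings of the remaining graph. The number of deleted edges is at most $3(10m)^d\nu^{1-\eta}=3(10/m^\eta)^d\nu^2=o(\nu^2)$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:hall}}\label{app:hall}

\begin{IEEEproof}
Let $B=sh$ be the number of buckets, and choose $\phi_1,\dots,\phi_4$ independently and uniformly at random. Join each $y\in Y$ to the four elements $(b,\omega_b(y))$ of $[4]\times[B]$, where $\omega_b(y)$ is the first coordinate of $\phi_b(y)$. A matching that covers $I$ gives the required splitting. By Hall's theorem, it suffices that for every $k\in[s]$, no $k$-subset $J\subseteq Y$ has all its neighbors inside a $k$-subset $T\subseteq[4]\times[B]$.

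Fix $J$ and $T$. For each $b$, the uniformly random $k$-set $\phi_b(J)$ would have to lie in a prescribed union of at most $k$ buckets, which has probability at most $(k/B)^k$. Since $|Y|s^2/B^3=|E|/h=1/100$, the total failure probability is at most
\[
\sum_{k=1}^s\binom{|Y|}{k}\binom{4B}{k}\Big(\frac kB\Big)^{4k}
\leq\sum_{k=1}^s\Big(\frac{4\ee^2|Y|k^2}{B^3}\Big)^k
\leq\sum_{k\geq1}0.3^k<1 .
\]
So suitable permutations exist.
\end{IEEEproof}

\end{document}
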